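\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\overline{d}}
\newcommand{\ld}{\underline{d}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The ratio ergodic theorem for a prescribed orbit]{Every starting point obeys the ratio ergodic theorem for almost every rotation}
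\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the skew product over a circle rotation defined by a step function of mean zero with values in $\R^d$. We show that every starting point satisfies the conclusion of Hopf's ratio ergodic theorem for almost every rotation number. In particular, for every interval and almost every $\alpha$, the error term in Weyl's theorem for $n\alpha$ is equidistributed in the closed group which it generates. The proof extends to cocycles of bounded variation with jumps. It uses large deviations for lacunary sums and the fact that partial quotients have infinite mean.
\end{abstract}

\maketitle

\section{Introduction}

\head{Cylinder maps.}
Let $\T=\R/\Z$, and let $\varphi:\T\to\R^d$ be a right-continuous function of bounded variation with $\int\varphi=0$. For irrational $\alpha\in(0,1)$, the \emph{cylinder map} is the transformation
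\[
T_\alpha(y,\xi)=(y+\alpha,\ \xi+\varphi(y))
\]
of $\T\times\R^d$. Thus $T_\alpha^n(x,0)=(x+n\alpha,S_n(x))$, where $S_n(x)=\sum_{k<n}\varphi(x+k\alpha)$. The basic example is $\varphi=1_I-|I|$ for an interval $I=[a,b)$. In that case $S_n(x)$ is the \emph{local discrepancy}
\[
D_n(\alpha,I,x)=\#\{0\le k<n: x+k\alpha\in I\}-n|I|,
\]
which is the error term in Weyl's equidistribution theorem.

\head{Generic points.}
The \emph{occupation measure} of the orbit of $(x,0)$ is
\[
L_N=\sum_{n=0}^{N-1}\delta_{T_\alpha^n(x,0)}.
\]
We call $(x,0)$ \emph{generic} for a Radon measure $m$ if
\[
\lim_{N\to\infty}\frac{L_N(h_1)}{L_N(h_2)}=\frac{m(h_1)}{m(h_2)}
\]
for all continuous compactly supported $h_1,h_2$ with $m(h_2)\ne0$. If $m$ is invariant, conservative and ergodic, then by Hopf's ratio ergodic theorem $m$-almost every point is generic. Ergodicity of Haar measure is known for many cylinder maps; see \cite{CK,Sch,Or} for intervals, \cite{HeL,Pa} for piecewise smooth functions, and \cite{CP} for vector valued functions.

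Hopf's theorem gives no information about a point named in advance, and the arithmetic questions concern just such a point: the discrepancy of the sequence $n\alpha$ is the orbit of $(0,0)$. The difficulty is that there can be many other invariant Radon measures \cite{Na,ANSS}, each with its own generic points. For $I=[0,\frac12)$, generic points were studied by Avila, Dolgopyat, Duryev and Sarig \cite{ADDS} for quadratic $\alpha$. Dolgopyat and Sarig \cite{DS} recently treated all $\alpha$ of bounded type for the same interval. They show that the answer depends on the arithmetic of $\alpha$. For example, $D_n(\alpha,[0,\frac12),0)$ takes any two values in $\frac12\Z$ with the same asymptotic frequency when $\alpha=\sqrt3$, but not when $\alpha=\sqrt2$ or $\sqrt7$.

These results concern one cocycle and a set of rotation numbers of measure zero. They leave open what a prescribed orbit does for typical $\alpha$, and what happens for other intervals. We answer this for all step functions.

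\begin{theorem}\label{thm:step}
Let $\varphi:\T\to\R^d$ be a step function of mean zero, and let $G$ be the closed subgroup of $\R^d$ generated by its values. Let $x\in\T$. Then, for almost every $\alpha$, the point $(x,0)$ is generic for Haar measure on $\T\times G$.
\end{theorem}

\begin{remark*}
No condition is imposed on $x$, on the discontinuities, on the values or on $d$. The null set of $\alpha$ must depend on $x$: already for $I=[0,\frac12)$, every irrational $\alpha$ has starting points which are generic for a singular measure (\cite{Na}, see \cite[\S1.3]{DS}). By the examples above, the null set is not empty.
\end{remark*}

\head{Cocycles of bounded variation.}
The \emph{jump} of $\varphi$ at $\beta$ is $\sigma_\beta=\varphi(\beta)-\varphi(\beta-)$. Let $H\subset\R^d$ be the closed subgroup generated by the jumps. We assume that
\begin{equation}\label{eq:span}
\text{the jumps of $\varphi$ span the vector space $\R^d$.}
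\end{equation}
Then $\R^d/H$ is compact and $\varphi$ is continuous modulo $H$. Hence $T_\alpha$ induces a homeomorphism $\bar T_\alpha$ of the compact group $\T\times\R^d/H$. By integrating along the cosets of $H$, a finite measure on this group lifts to an $H$-invariant Radon measure on $\T\times\R^d$.

Our main theorem reduces the question of genericity to this compact factor. We allow the starting point to move with $\alpha$.

\begin{theorem}\label{thm:bv}
Assume \eqref{eq:span}, and let $x=x(\alpha)$ be a Lipschitz map from $[0,1]$ to $\T$, for instance a constant. Then the following holds for almost every $\alpha$. If the closure of the forward $\bar T_\alpha$-orbit of $(x,0)$ carries only one invariant probability measure, then $(x,0)$ is generic for the lift $m$ of this measure. Moreover, in that case $L_N(h)=N^{1-o(1)}$ for every continuous compactly supported $h\ge0$ with $m(h)>0$.
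\end{theorem}

When $H=\R^d$ the compact factor is the rotation, and there is nothing to check. This covers every real function of bounded variation having two jumps with irrational ratio.

\head{Proof of Theorem~\ref{thm:step} from Theorem~\ref{thm:bv}.}
All values of $\varphi$ lie in one coset $c+H$. Since $\int\varphi=0$, the vector $c$ lies in the span of the jumps. Replacing $\R^d$ by this span, we may assume \eqref{eq:span}. The map $\bar T_\alpha$ is the translation by $(\alpha,c)$, and $c$ generates a dense subgroup of the compact group $G/H$. This group has countably many characters. So, outside a countable set of $\alpha$, no nontrivial character of $\T\times G/H$ is trivial on $(\alpha,c)$. The orbit closure is then $\T\times G/H$, and Haar measure is the only invariant probability measure on it.
\qed\medskip

The same proof gives Theorem~\ref{thm:step} for a Lipschitz $x(\alpha)$.

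\head{A ratio inequality for all orbits.}
Theorem~\ref{thm:bv} follows from the next two statements. We give $\T\times\R^d$ the maximum of the two usual metrics. For $Z\subset\T\times\R^d$ we write $Z^\eps$ for the closed $\eps$-neighborhood of $Z$, and $Z+\sigma$ for its translate in the second coordinate. Let $B_R\subset\R^d$ be the closed ball of radius $R$ about $0$.

\begin{theorem}\label{thm:ratio}
For almost every $\alpha$, every $\sigma\in H$ and every $\eps>0$ there are $c>0$ and $N_0$ such that, for all $N\ge N_0$, \emph{all} $x\in\T$ and all sets $Z\subset\T\times\R^d$,
\begin{equation}\label{eq:ratio}
L_N(Z)\le(1+\eps)\,L_N\big((Z+\sigma)^\eps\big)+N^{1-c}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:returns}
Assume \eqref{eq:span}, and let $x=x(\alpha)$ be Lipschitz. For almost every $\alpha$ and every $\delta>0$ there is $R$ such that $L_N(\T\times B_R)\ge N^{1-\delta}$ for all large $N$.
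\end{theorem}

The null set in Theorem~\ref{thm:ratio} does not depend on $x$. So for a step function and typical $\alpha$, an orbit can fail to be generic for Haar measure only if it violates the conclusion of Theorem~\ref{thm:returns}.

\subsection{Outline of the proofs}
Let $q_j$ be the denominators of $\alpha$. Replacing the time $n$ by $n+q_j$ hardly moves the point $x+n\alpha$, and it changes $S_n$ by the bounded amount $S_{q_j}(x+n\alpha)$. This is the classical source of essential values \cite{CK,Or}. To see a given jump of $\varphi$ in $S_{q_j}$, that jump must be separated from the rest of the variation of $\varphi$ modulo $1/q_j$. In \S\ref{sec:cf} we show that this happens for a positive proportion of the indices $j$. The main input is a contraction inequality of the kind introduced in \cite{EMM}.

In \S\ref{sec:ratio} we average the moves $n\mapsto n+q_j$ over about $\log N$ scales. By the law of large numbers, at most times $n$ the number of moves which start at $n$ is nearly the number which end at $n$. A double count then gives \eqref{eq:ratio}. Deriving extra invariance of a limit measure from a law of large numbers over many scales is a technique of Chaika and Eskin \cite[\S3]{CE}. We need a large deviation version, since the times which matter to us have density zero.

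The sums $S_n(x)$ may drift away from $0$, and such a drift is what produces non-generic points in \cite{ADDS,DS}; compare \cite{SS} for horocycle flows. In \S\ref{sec:returns} we cancel the drift without computing it. The partial quotients below a threshold $A$ displace $S_n$ by $O(A\log N)$. A large partial quotient $a$ offers a displacement of order $a$, at the cost of a factor of order $a$ in the number of times $n$. For almost every $\alpha$ the mean of $a$ is infinite and the mean of $\log a$ is finite. So the large partial quotients can undo the displacement at a total cost of $N^{\delta}$.

\subsection{Applications}

\subsubsection{The error term in Weyl's theorem}
For $\varphi=1_I-|I|$ the group $G$ is the closure of $\Z+|I|\Z$, and Theorem~\ref{thm:step} gives the following.

\begin{corollary}
Let $I=[a,b)$ be an interval with $0<|I|<1$, and let $x\in\T$. If $|I|$ is irrational, then for almost every $\alpha$ and all bounded intervals $U_1,U_2\subset\R$ of positive length,
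\[
\lim_{N\to\infty}\frac{\#\{n<N:D_n(\alpha,I,x)\in U_1\}}{\#\{n<N:D_n(\alpha,I,x)\in U_2\}}=\frac{|U_1|}{|U_2|}.
\]
If $|I|=p/q$ in lowest terms, then for almost every $\alpha$ any two elements of $\frac1q\Z$ are taken with the same asymptotic frequency.
\end{corollary}

Vector valued $\varphi$ gives the joint equidistribution of the discrepancies of any finite family of intervals.

\subsubsection{The sums of Hardy, Littlewood and Ostrowski}
For $\varphi(y)=\{y\}-\frac12$ we have $H=\Z$, and $\bar T_\alpha(y,t)=(y+\alpha,t+y-\frac12)$. This map is uniquely ergodic for irrational $\alpha$ \cite{Fu}. So Theorem~\ref{thm:bv} applies to the sums studied in \cite{HL,Os}.

\begin{corollary}
For every $x$ and almost every $\alpha$, the sums $\sum_{k<n}(\{x+k\alpha\}-\frac12)$ visit any two bounded intervals of $\R$ with frequencies asymptotically proportional to their lengths.
\end{corollary}

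\subsubsection{Periodic translation surfaces}
Let $\varphi$ be a step function of mean zero whose values generate $\Z^d$. Glue the cylinders $\T\times[0,1]\times\{\xi\}$, $\xi\in\Z^d$, by identifying $(y,1,\xi)$ with $(y,0,\xi+\varphi(y))$. The result is a translation surface of infinite area. The flow in the direction $(\alpha,1)$ has return map $T_\alpha$ on the upper boundary circles. The trajectory of $(u,v,\xi)$ first meets them at $x(\alpha)=u+(1-v)\alpha$, which is Lipschitz in $\alpha$. Downward directions are symmetric. Integrating test functions between consecutive returns, we obtain the following.

\begin{corollary}
On such a surface, every regular point is generic for the area measure under the straight line flow in almost every direction.
\end{corollary}

\section{Continued fractions}\label{sec:cf}

\head{Notation and classical facts.}
We write $\|t\|$ for the distance from $t$ to $\Z$. The total variation measure of $\varphi$ is $|d\varphi|$, and $V=|d\varphi|(\T)$. The lower and upper densities of a set of integers are $\ld$ and $\ud$.

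Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_j/q_j$, with $q_{-1}=0$ and $q_0=1$. Put $\theta_j=q_j\alpha-p_j$, which has sign $(-1)^j$. We have
\begin{equation}\label{eq:rec}
q_{j+1}=a_{j+1}q_j+q_{j-1},\qquad |\theta_{j-1}|=a_{j+1}|\theta_j|+|\theta_{j+1}|,
\end{equation}
\begin{equation}\label{eq:theta}
a_{j+1}<\frac1{q_j|\theta_j|}<a_{j+1}+2 .
\end{equation}
Every integer $0\le n<q_J$ can be written as $\sum_{j<J}b_jq_j$ with $0\le b_j\le a_{j+1}$. The Denjoy--Koksma inequality \cite[Ch.~VI]{He} says that
\begin{equation}\label{eq:DK}
|S_{q_j}(y)|\le V\qquad\text{for all }y\in\T .
\end{equation}

For almost every $\alpha$ we have $a_j\le j^2$ for large $j$, and
\begin{equation}\label{eq:levy}
\lim_{j\to\infty}\frac{\log q_j}{j}=\gamma,\qquad
\lim_{A\to\infty}\ \lim_{J\to\infty}\frac1J\sum_{j\le J,\ a_j\ge A}\log(2a_j+1)=0,
\end{equation}
where $\gamma>0$ is L\'evy's constant. These are standard consequences of the Borel--Cantelli lemma and the ergodicity of the Gauss map \cite[Ch.~3]{EW}. For such $\alpha$, apply \eqref{eq:DK} to the centered indicator of an interval $U$. We get, for all large $N$ and uniformly in $x$ and $U$,
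\begin{equation}\label{eq:disc}
\#\{n<N:x+n\alpha\in U\}\le N|U|+2\sum_{q_j\le N}a_{j+1}\le N|U|+N^{1/4}.
\end{equation}

We regard $\alpha$ as a uniform random variable in $(0,1)$, and let $\cF_j$ be generated by $a_1,\dots,a_j$. Given $\cF_j$, the tail $\alpha_j=[0;a_{j+1},a_{j+2},\dots]$ has density $(1+\rho)/(1+\rho t)^2$, where $\rho=q_{j-1}/q_j$. This density lies between $\frac12$ and $2$.

Finally, suppose that $r$ is fixed, that $X_j$ is $\cF_{j+r}$-measurable and that $\sup_j\E X_j^2<\infty$. Then
\begin{equation}\label{eq:lln}
\frac1J\sum_{j<J}\big(X_j-\E[X_j\mid\cF_j]\big)\to0\quad\text{almost surely}.
\end{equation}
This is the strong law of large numbers for martingale differences, applied in each residue class modulo $r$.

\subsection{The sequence $q_ju$ does not concentrate at zero}

\begin{lemma}\label{lem:nonconc}
There is a function $\omega$ with $\omega(\eta)\to0$ as $\eta\to0$ and with the following property. For every irrational $u$, every $\eta>0$ and almost every $\alpha$,
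\[
\ud\{j:\|q_ju\|<\eta\}\le\omega(\eta).
\]
\end{lemma}

\head{Proof.}
For $r\ge1$, let $P/Q$ and $P'/Q'$ be the convergents of $\alpha_j$ of orders $r$ and $r-1$. Then $Q\ge2^{(r-1)/2}$, and
\[
\binom{q_{j+r}}{q_{j+r-1}}=M\binom{q_j}{q_{j-1}},\qquad M=\begin{pmatrix}Q&P\\Q'&P'\end{pmatrix}.
\]
Both $M$ and $M^{-1}$ are integer matrices, of operator norm at most $2Q$ for the maximum norm $|\cdot|_\infty$.

\emph{Step 1.} Let $w_j=w_j(u)=\max(\|q_ju\|,\|q_{j-1}u\|)$, which is positive. We claim that, almost surely,
\begin{equation}\label{eq:pair}
\ud\{j:w_j(u)<\eta\}\le C\eta^{1/8}\qquad\text{for all }\eta>0,
\end{equation}
where $C$ is an absolute constant.

Choose $v=(v_1,v_0)\equiv(q_ju,q_{j-1}u)$ modulo $\Z^2$ with $|v|_\infty=w_j$. We have $\alpha_j=(P+tP')/(Q+tQ')$ with $t=\alpha_{j+r}\in(0,1)$. Therefore
\[
|v_1+\alpha_jv_0|=\frac{|(Mv)_1+t(Mv)_2|}{Q+tQ'}\le\frac2Q\,|Mv|_\infty .
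\]
If $|Mv|_\infty\le\frac12$, then $w_{j+r}=|Mv|_\infty$. Otherwise $w_j>1/(4Q)$, and so $w_{j+r}\ge w_j/(2Q)\ge1/(8Q^2)$. In both cases $f_j=w_j^{-1/4}$ satisfies
\[
f_{j+r}\le(2/Q)^{1/4}\,|v_1+\alpha_jv_0|^{-1/4}+(8Q^2)^{1/4}.
\]
Now $\int_0^1|v_1+tv_0|^{-1/4}\,dt$ is at most an absolute constant times $|v|_\infty^{-1/4}$. Also $\E[Q^{1/2}\mid\cF_j]$ is bounded in terms of $r$, because $Q\le\prod_{i=1}^r(a_{j+i}+1)$. So for a large absolute constant $r$,
\[
\E[f_{j+r}\mid\cF_j]\le\tfrac14f_j+C_1
\]
with $C_1$ absolute. For $j<r$ we have $w_j\ge\|u\|/(2q_j)$, so $\E f_j<\infty$. Hence $\sup_j\E f_j<\infty$.

Put $Y_j=f_j^{1/2}$. These variables are bounded in $L^2$, and $\E[Y_{j+r}\mid\cF_j]\le\frac12Y_j+\sqrt{C_1}$. By \eqref{eq:lln}, almost surely
\[
\sum_{j<J}Y_{j+r}\le\frac12\sum_{j<J}Y_j+\sqrt{C_1}\,J+o(J).
\]
Thus $\limsup\frac1J\sum_{j<J}Y_j\le2\sqrt{C_1}$, and \eqref{eq:pair} follows.

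\emph{Step 2.} Let $\eps>0$. Choose $r$ so that every word $(a_{j+1},\dots,a_{j+r})$ has probability less than $\eps$ given $\cF_j$. Then choose $K$ so that $\Prob(Q>K\mid\cF_j)<\eps$. Both choices depend only on $\eps$.

Suppose that two different words, with convergents $P/Q$ and $\tilde P/\tilde Q$ and with $Q,\tilde Q\le K$, both give $\|q_{j+r}u\|<\eta$. Since the words have the same length, the integer $D=|Q\tilde P-P\tilde Q|$ is nonzero, and $D\le K^2$. Eliminating $q_j$ or $q_{j-1}$ from the two inequalities gives $w_j(Du)<2K\eta$. Consequently, if $w_j(Du)\ge2K\eta$ for all $1\le D\le K^2$, then
\[
\Prob\big(\|q_{j+r}u\|<\eta\mid\cF_j\big)\le2\eps .
\]
By \eqref{eq:lln}, and by \eqref{eq:pair} applied to the irrational numbers $Du$, the upper density in the lemma is almost surely at most $2\eps+CK^2(2K\eta)^{1/8}$. Let $\omega(\eta)$ be the infimum of this quantity over rational $\eps>0$.
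\qed\medskip

\subsection{Denominators which isolate a jump}
For $\beta\in\T$ and $\eps,\eta>0$, let $\cQ(\beta,\eps,\eta)$ be the set of positive integers $q$ such that
\[
|d\varphi|\big(\{u\in\T:\ u\ne\beta,\ \|q(u-\beta)\|<\eta\}\big)<\eps .
\]

\begin{proposition}\label{prop:abundant}
For every $\beta$ and $\eps>0$ there are $\eta\in(0,\frac12]$ and $\kappa>0$ with the following property. For every function $\chi:\Q\to\{\pm1\}$, almost every $\alpha$ and every integer $A\ge1$,
\[
\ld\big\{j:\ q_j\in\cQ(\beta,\eps,\eta),\ \ (-1)^j=\chi(p_j/q_j),\ \ A\le a_{j+1}<2A\big\}\ge\frac\kappa A .
\]
\end{proposition}

\head{Proof.}
Choose an integer $k\ge2$ such that the set of $u$ with $u-\beta$ rational and $k(u-\beta)\notin\Z$ has $|d\varphi|$-measure less than $\eps/2$. If $q$ is prime to $k$, $u\ne\beta$ and $k(u-\beta)\in\Z$, then $\|q(u-\beta)\|\ge1/k$.

The numbers $q_{j-1}$ and $q_{j-2}$ are coprime. By the Chinese remainder theorem there is $a\in[2,k+1]$ such that $aq_{j-1}+q_{j-2}$ is prime to $k$. Given $\cF_{j-1}$, each value $a_j\le k+1$ has probability at least $\kappa_0=\frac12(k+2)^{-2}$. By \eqref{eq:lln}, almost surely
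\begin{equation}\label{eq:coprime}
\ld\{j:\ 2\le a_j\le k+1,\ \gcd(q_j,k)=1\}\ge\kappa_0 .
\end{equation}

Let $\nu$ be the restriction of $|d\varphi|$ to the set where $u-\beta$ is irrational. Lemma~\ref{lem:nonconc}, Fubini's theorem and Fatou's lemma show that almost surely
\[
\limsup_{J\to\infty}\frac1J\sum_{j<J}\nu\{u:\|q_j(u-\beta)\|<\eta\}\le V\omega(\eta).
\]
So the indices $j$ for which the summand is at least $\eps/2$ have upper density at most $2V\omega(\eta)/\eps$. Fix $\eta\le1/k$ so that this is less than $\kappa_0/2$, and write $\cQ=\cQ(\beta,\eps,\eta)$. Every index in \eqref{eq:coprime} whose summand is less than $\eps/2$ has $q_j\in\cQ$.

Let $\Omega_j\in\cF_{j-1}$ be the event that $aq_{j-1}+q_{j-2}\in\cQ$ for some $a\in[2,k+1]$. We have shown that almost surely $\Omega_j$ occurs for a set of $j$ of lower density at least $\kappa_0/2$. On $\Omega_j$ take the least such $a$, and consider the two expansions
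\[
p/q=[0;a_1,\dots,a_{j-1},a]=[0;a_1,\dots,a_{j-1},a-1,1].
\]
Their lengths are $j$ and $j+1$, so one of them has a length $i$ with $(-1)^i=\chi(p/q)$. Given $\cF_{j-1}$, the probability that $\alpha$ begins with that expansion and that $A\le a_{i+1}<2A$ is at least $\kappa_0\cdot\frac14\cdot\frac1{4A}$. We apply \eqref{eq:lln} to these events. Each $i$ arises from at most two values of $j$, so the proposition holds with $\kappa=\kappa_0^2/64$.
\qed\medskip

\section{Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

\subsection{Large deviations for lacunary sums}
The following estimate is of a standard type. We need the bound on the number of intervals in order to apply it along an orbit.

\begin{lemma}\label{lem:ld}
Given $\lambda,\eps\in(0,1)$ there are $\Lambda>1$ and $c>0$ with the following property. Let $r_1,\dots,r_k$ be integers with $r_1\ge\Lambda$ and $r_{i+1}\ge\Lambda r_i$. Let $I_1,\dots,I_k\subset\T$ be arcs of length $\lambda$. Then the set of $y\in\T$ with
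\[
\Big|\sum_{i=1}^k1_{I_i}(r_iy)-\lambda k\Big|>\eps\lambda k
\]
is contained in a union of at most $\Lambda r_k$ intervals of total length at most $2e^{-ck}$.
\end{lemma}

\head{Proof.}
Put $\tau=\eps\lambda/18$ and $\Lambda=2/\tau^2$. Let $D_0=1$, and let $D_i$ be the power of $2$ in $[r_i/\tau,2r_i/\tau)$. Then $D_{i-1}\le\tau r_i$. Let $\cD_i$ be the partition of $\T$ into $D_i$ equal dyadic intervals. Let $E_i=\{y:r_iy\in I_i\}$. Let $F_i^-$ be the union of the atoms of $\cD_i$ contained in $E_i$, and $F_i^+$ the union of those which meet $E_i$.

An atom $U$ of $\cD_{i-1}$ has length at least $1/(\tau r_i)$, and $E_i$ has period $1/r_i$. So the proportion of $E_i$ in $U$ is within $\tau$ of $\lambda$. The closure of $U$ contains at most $4r_i|U|$ boundary points of $E_i$. Hence the proportion of $F_i^+\setminus F_i^-$ in $U$ is at most $8r_i/D_i\le8\tau$. It follows that $\E[1_{F_i^\pm}\mid\cD_{i-1}]$ is within $\eps\lambda/2$ of $\lambda$.

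At a point of the set in question, one of the two martingales
\[
\pm\sum_{i=1}^k\big(1_{F_i^\pm}-\E[1_{F_i^\pm}\mid\cD_{i-1}]\big)
\]
exceeds $\eps\lambda k/2$. By Azuma's inequality, the set where this happens has measure at most $2\exp(-\eps^2\lambda^2k/8)$. It is a union of atoms of $\cD_k$, and $D_k\le\Lambda r_k$.
\qed\medskip

\subsection{Completion of the proof of Theorem~\ref{thm:ratio}}
For fixed $\alpha$, consider the set of $\sigma\in\R^d$ for which the conclusion of the theorem holds for every $\eps$. This set is closed. It is also stable under addition, as one sees by applying \eqref{eq:ratio} twice. There are countably many jumps. So it suffices to prove the conclusion for $\pm\sigma$, where $\sigma=\sigma_\beta$ is a single jump.

Fix a rational $\eps\in(0,\frac12)$, and let $\eta$ be given by Proposition~\ref{prop:abundant}. For almost every $\alpha$, the set
\[
\cS=\{j:\ q_j\in\cQ(\beta,\eps,\eta),\ a_{j+1}\ge3/\eta,\ |\theta_j|<\eps\}
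\]
has positive lower density, and \eqref{eq:levy} and \eqref{eq:disc} hold. Fix such an $\alpha$. Below, $c$ and $C$ denote positive constants which do not depend on $N$, $x$ or $Z$.

\head{Two values of $S_{q_j}$.}
For $j\in\cS$ put $v_j=\sum_{l<q_j}\varphi\big((\beta+l/q_j)-\big)$ and
\[
E_j^\pm=\{y\in\T:\ q_j(y-\beta)\in\pm[\eta/3,2\eta/3]\ \text{modulo }1\}.
\]
Write $p/q=p_j/q_j$. For $0\le i<q$ we have $i\alpha=ip/q+i\theta_j/q$, and $|i\theta_j|<\eta/3$ by \eqref{eq:theta}. So if $y\in E_j^\pm$, then the $q$ points $y+i\alpha$ lie one in each of the intervals $\beta+l/q\pm(0,\eta/q)$. By the definition of $\cQ(\beta,\eps,\eta)$,
\begin{equation}\label{eq:twovalues}
|S_{q_j}-v_j|<\eps\ \text{ on }E_j^-,\qquad |S_{q_j}-v_j-\sigma|<\eps\ \text{ on }E_j^+ .
\end{equation}
In particular $|v_j|\le V+\eps$, by \eqref{eq:DK}.

\head{The choice of scales.}
Let $\lambda=\eta/3$, and take $\Lambda$ from Lemma~\ref{lem:ld}. Let $N$ be large. By \eqref{eq:levy}, at least $c\log N$ indices $j\in\cS$ satisfy $\Lambda\le q_j\le N^{1/4}$. By the pigeonhole principle, there is a vector $v=v(N)$ such that $|v_j-v|\le\eps$ for a fixed proportion of these indices. Since $q_{j+2}\ge2q_j$, we can thin them further so that consecutive denominators have ratio at least $\Lambda$. We are left with a set $\cS_N$ of $k\ge c\log N$ indices.

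Each of the sets $E_j^\pm$ and $E_j^\pm+\theta_j$ has the form $\{y:q_jy\in I\}$ for an arc $I$ of length $\lambda$. Write $x_n=x+n\alpha$ and $z_n=(x_n,S_n(x))$. Call a time $n<N$ \emph{regular} if all four numbers
\[
\#\{j\in\cS_N:x_n\in E_j^\pm\},\qquad\#\{j\in\cS_N:x_n\in E_j^\pm+\theta_j\}
\]
are within $\eps\lambda k$ of $\lambda k$. By Lemma~\ref{lem:ld} and \eqref{eq:disc}, the number of irregular times is at most
\[
N'=8Ne^{-ck}+4\Lambda N^{1/2}\le CN^{1-c}.
\]

\head{The double count.}
Let $Z'=(Z+v+\sigma)^{2\eps}$. Suppose that $z_n\in Z$ and $x_n\in E_j^+$ with $j\in\cS_N$. Since
\[
z_{n+q_j}=z_n+\big(\theta_j,S_{q_j}(x_n)\big),
\]
it follows from \eqref{eq:twovalues} that $z_{n+q_j}\in Z'$ and $x_{n+q_j}\in E_j^++\theta_j$. The map $(n,j)\mapsto(n+q_j,j)$ is injective. For each $j$, at most $N^{1/4}$ times $n<N$ have $n+q_j\ge N$. Therefore
\begin{align*}
(1-\eps)\lambda k\,\big(L_N(Z)-N'\big)
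&\le\sum_{n<N}1_Z(z_n)\sum_{j\in\cS_N}1_{E_j^+}(x_n)\\
&\le\sum_{n<N}1_{Z'}(z_n)\sum_{j\in\cS_N}1_{E_j^++\theta_j}(x_n)+kN^{1/4}\\
&\le(1+\eps)\lambda k\,L_N(Z')+kN'+kN^{1/4}.
\end{align*}
Thus, for $w=v+\sigma$ and every set $Z$,
\begin{equation}\label{eq:onemove}
L_N(Z)\le\frac{1+\eps}{1-\eps}\,L_N\big((Z+w)^{2\eps}\big)+CN^{1-c}.
\end{equation}
Using $E_j^-$ in place of $E_j^+$ gives \eqref{eq:onemove} for $w=v$. Using the moves $n\mapsto n-q_j$, which start in $E_j^\pm+\theta_j$ and end in $E_j^\pm$, gives \eqref{eq:onemove} for $w=-v-\sigma$ and for $w=-v$. Two applications of \eqref{eq:onemove} eliminate $v$:
\[
L_N(Z)\le\Big(\frac{1+\eps}{1-\eps}\Big)^2L_N\big((Z\pm\sigma)^{4\eps}\big)+CN^{1-c}.
\]
Since $\eps$ is arbitrary, Theorem~\ref{thm:ratio} follows.
\qed

\section{Proof of Theorem~\ref{thm:returns}}\label{sec:returns}

\subsection{The displacement offered by one partial quotient}
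For a reduced fraction $p/q\in[0,1]$, define
\[
\Phi_q(y)=\sum_{l<q}\varphi(y+l/q),\qquad
W_{p/q}(s)=\int_0^s\Phi_q\big(x(p/q)+t/q\big)\,dt .
\]
The function $\Phi_q$ has period $1/q$ and mean zero. Comparing it with $q\int\varphi=0$ gives $|\Phi_q|\le V$. Hence $W_{p/q}$ has period $1$, is $V$-Lipschitz, and satisfies $|W_{p/q}|\le V$.

The next lemma is a version of Ostrowski's evaluation of such sums \cite{Os}. In it $x=x(\alpha)$.

\begin{lemma}\label{lem:digit}
Suppose that $q_j$ exceeds the Lipschitz constant of $x(\cdot)$. For every $s\in\R$ there is an integer $b\in[0,a_{j+1}]$ such that
\[
\big|S_{n+bq_j}(x)-S_n(x)-(-1)^ja_{j+1}W_{p_j/q_j}(s)\big|\le15V
\]
whenever $n$ is a finite sum $\sum_{i\ne j}b_iq_i$ with integers $0\le b_i\le a_{i+1}$.
\end{lemma}

\head{Proof.}
Drop the index $j$, and write $a=a_{j+1}$ and $y=x+n\alpha$. For $0\le b\le a$,
\[
S_{n+bq}(x)-S_n(x)=S_{bq}(y)=\sum_{i<q}\sum_{l<b}\varphi\big(y+ip/q+(l+i/q)\theta\big).
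\]
The argument of $\varphi$ lies in the interval with endpoints $y+ip/q+l\theta$ and $y+ip/q+(l+1)\theta$. These intervals have disjoint interiors, because $b|\theta|<1/q$. Replacing each term by the average of $\varphi$ over its interval, we get
\begin{equation}\label{eq:riemann}
\Big|S_{bq}(y)-\frac1\theta\int_0^{b\theta}\Phi_q(y+t)\,dt\Big|\le2V .
\end{equation}

By \eqref{eq:rec}, $\sum_{i<j}a_{i+1}q_i\le2q$ and $\sum_{i>j}a_{i+1}|\theta_i|\le2|\theta|$. Hence
\[
\|qn\alpha\|\le\sum_{i<j}b_iq_i|\theta|+\sum_{i>j}b_iq|\theta_i|\le4q|\theta| .
\]
Also $x(\alpha)$ is within $|\theta|$ of $x(p/q)$. So $y$ is within $5|\theta|$ of $x(p/q)$ modulo $1/q$. Replacing $y$ by $x(p/q)$ in the integral in \eqref{eq:riemann} therefore costs at most $10V$. This gives
\[
\Big|S_{bq}(y)-\frac{W_{p/q}(bq\theta)}{q\theta}\Big|\le12V .
\]
By \eqref{eq:theta} there is $b\in[0,a]$ with $\|bq\theta-s\|\le q|\theta|$. Replacing $bq\theta$ by $s$ costs at most $V$. Replacing $1/(q\theta)$ by $(-1)^ja$ costs at most $2V$.
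\qed\medskip

\begin{lemma}\label{lem:directions}
Assume \eqref{eq:span}. There are $c_1\in(0,V]$ and $\kappa>0$ such that, for every unit vector $e\in\R^d$ and almost every $\alpha$, the set
\[
\cS_e=\{j:\ (-1)^j\,e\cdot W_{p_j/q_j}(s)\ge c_1\text{ for some }s\}
\]
satisfies $\ld\{j\in\cS_e:A\le a_{j+1}<2A\}\ge\kappa/A$ for every integer $A\ge1$.
\end{lemma}

\head{Proof.}
Choose $d$ jumps which span $\R^d$. There is $c_0\in(0,V]$ such that for every unit vector $e$ one of them, say $\sigma_\beta$, satisfies $|e\cdot\sigma_\beta|\ge c_0$. Let $\eta$ and $\kappa$ be given by Proposition~\ref{prop:abundant} for this $\beta$ and $\eps=c_0/2$.

Let $q\in\cQ(\beta,c_0/2,\eta)$, and write $W=W_{p/q}$. Choose $s_0$ with $x(p/q)+s_0/q=\beta$. Then
\[
W(s_0+\eta)-2W(s_0)+W(s_0-\eta)=\int_0^\eta\big(\Phi_q(\beta+t/q)-\Phi_q(\beta-t/q)\big)\,dt .
\]
For $0<t<\eta$ the integrand is within $c_0/2$ of $\sigma_\beta$. So $|e\cdot W(s)|\ge\eta c_0/8$ at one of the three points $s=s_0,\,s_0\pm\eta$. Let $\chi(p/q)$ be the sign of $e\cdot W(s)$ at the first such point, and define $\chi$ arbitrarily at other rationals. The function $\chi$ does not depend on $\alpha$. Proposition~\ref{prop:abundant} now gives the lemma, where we take for $c_1$ and $\kappa$ the least values of $\eta c_0/8$ and $\kappa$ over the $d$ jumps.
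\qed\medskip

\subsection{Completion of the proof of Theorem~\ref{thm:returns}}
Let $\cE$ be a finite $c_1/(2V)$-dense subset of the unit sphere of $\R^d$. Fix $\alpha$ which satisfies \eqref{eq:levy}, and which satisfies Lemma~\ref{lem:directions} for all $e\in\cE$. Remove from the sets $\cS_e$ the finitely many indices to which Lemma~\ref{lem:digit} does not apply.

\head{The constants.}
Let $\delta\in(0,1)$. By \eqref{eq:levy} we can choose an integer $A\ge60V/c_1$ such that, for all large $J$, the set $\cJ=\{j<J:a_{j+1}\ge A\}$ satisfies
\begin{equation}\label{eq:cost}
\prod_{j\in\cJ}(2a_{j+1}+1)\le q_J^{\delta/2}.
\end{equation}
Choose an integer $K>16VA/(c_1\kappa)$, and put $R=2^{K+4}AV^2/c_1$. For $e\in\cE$ let
\[
\cJ_e=\{j\in\cS_e:\ j<J,\ A\le a_{j+1}<2^KA\}\subset\cJ .
\]
By Lemma~\ref{lem:directions}, for large $J$ each of the $K$ dyadic ranges of $a_{j+1}$ contributes at least $\kappa J/2$ to $\sum_{j\in\cJ_e}a_{j+1}$. Hence
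\begin{equation}\label{eq:supply}
\frac{c_1}8\sum_{j\in\cJ_e}a_{j+1}>VAJ\qquad\text{for all }e\in\cE .
\end{equation}

\head{Steering a time back to the ball $B_R$.}
Let $0\le n<q_J$, and write $n=\sum_{j<J}b_jq_j$ with $0\le b_j\le a_{j+1}$. First replace $b_j$ by $0$ for all $j\in\cJ$. By \eqref{eq:DK}, the resulting time $n_0$ satisfies $|S_{n_0}(x)|\le VAJ$.

We now reset digits in $\cJ$ one at a time, each at most once. Suppose that the current time is $n_i$, and that $\xi=S_{n_i}(x)$ satisfies $|\xi|>R$. Choose $e\in\cE$ within $c_1/(2V)$ of $-\xi/|\xi|$, and choose an index $j\in\cJ_e$ which has not yet been used. Put $a=a_{j+1}$. By Lemma~\ref{lem:digit} and the definition of $\cS_e$, there is $b\in[0,a]$ such that $n_{i+1}=n_i+bq_j$ satisfies $S_{n_{i+1}}(x)=\xi+\zeta$ with
\[
\frac{\xi}{|\xi|}\cdot\zeta\le-\frac{c_1a}2+15V\le-\frac{c_1a}4,\qquad|\zeta|\le aV+15V\le2aV .
\]
Since $|\xi|>16aV^2/c_1$, we obtain
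\[
|\xi+\zeta|^2\le|\xi|^2-\tfrac12c_1a|\xi|+4a^2V^2\le|\xi|^2-\tfrac14c_1a|\xi| .
\]
Therefore $|\xi+\zeta|\le|\xi|-c_1a/8$.

An unused index is always available. Indeed, if all of $\cJ_e$ had been used, then by \eqref{eq:supply} the norm would have decreased by more than its initial value. So the process stops at a time $n'$ with $|S_{n'}(x)|\le R$. By \eqref{eq:rec}, $n'\le\sum_{j<J}a_{j+1}q_j<2q_J$.

\head{Counting.}
The difference $n'-n$ has the form $\sum_{j\in\cJ}d_jq_j$ with integers $|d_j|\le a_{j+1}$. By \eqref{eq:cost}, each value of $n'$ comes from at most $q_J^{\delta/2}$ values of $n$. So at least $q_J^{1-\delta/2}$ times $n'<2q_J$ satisfy $S_{n'}(x)\in B_R$.

Given a large $N$, take the largest $J$ with $2q_J\le N$. By \eqref{eq:levy}, $q_J=N^{1-o(1)}$. Hence $L_N(\T\times B_R)\ge N^{1-\delta}$ for all large $N$.
\qed

\section{Proof of Theorem~\ref{thm:bv}}

Fix $\alpha$ for which the conclusions of Theorems~\ref{thm:ratio} and~\ref{thm:returns} hold. By \eqref{eq:span} there is $R_0$ such that every point of $\R^d$ is within $R_0$ of $H$. Put $B=B_{R_0+2}$ and
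\[
\ell_N(\xi)=L_N\big(\T\times(\xi+B)\big),\qquad\ell_N=\ell_N(0).
\]

\head{The normalized measures are precompact.}
Cover $B_{R_0+3}$ by finitely many balls $\zeta_i+B_1$, and choose $\sigma_i\in H$ with $|\zeta_i+\sigma_i|\le R_0$. Apply \eqref{eq:ratio} with $\sigma=\sigma_i$, $\eps=1$ and $Z=\T\times(\xi+\zeta_i+B_1)$. Summing over $i$, we find $c,C>0$ such that for all large $N$,
\[
\ell_N(\xi')\le C\big(\ell_N(\xi)+N^{1-c}\big)\qquad\text{whenever }|\xi-\xi'|\le1 .
\]
By iteration, for each $R$ there is $C_R$ such that
\begin{equation}\label{eq:harnack}
L_N(\T\times B_R)\le C_R\big(\ell_N+N^{1-c}\big).
\end{equation}
The exponent $c$ does not depend on $R$. So Theorem~\ref{thm:returns}, applied with any $\delta<c$, gives $\ell_N\ge N^{1-\delta}/(2C_R)$ for large $N$. Thus
\begin{equation}\label{eq:ell}
\ell_N=N^{1-o(1)}.
\end{equation}
By \eqref{eq:harnack} and \eqref{eq:ell}, the measures $L_N/\ell_N$ are bounded on each compact set. Let $\mu$ be a vague limit along a subsequence. Then $\mu(\T\times B)\ge1$.

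\head{The limit is invariant under $H$.}
Let $Z$ be compact and let $\sigma\in H$. Apply \eqref{eq:ratio} to the open $\eps$-neighborhood of $Z$, and divide by $\ell_N$. By \eqref{eq:ell} the error term tends to zero, so
\[
\mu(Z)\le(1+\eps)\,\mu\big((Z+\sigma)^{2\eps}\big).
\]
Letting $\eps\to0$ gives $\mu(Z)\le\mu(Z+\sigma)$. The same holds for $-\sigma$, so $\mu$ is $H$-invariant.

\head{The limit is invariant under $T_\alpha$.}
By \eqref{eq:DK}, for every interval $U$ and every $j$,
\[
L_N(U\times B_{R+1})\le L_N\big((U+q_j\alpha)\times B_{R+1+V}\big)+q_j .
\]
Pass to the limit, and shrink $U$ to an interior point $y$. We get
\[
\mu(\{y\}\times B_R)\le\mu\big(\{y+q_j\alpha\}\times B_{R+1+V}\big).
\]
For $j\ge1$ the sets on the right are disjoint and lie in one compact set. So $\mu$ gives measure zero to every fiber $\{y\}\times\R^d$.

The function $\varphi$ has countably many discontinuities. Hence, if $h$ is continuous and compactly supported, then $h\circ T_\alpha$ is bounded, compactly supported and continuous $\mu$-almost everywhere. Since $|L_N(h\circ T_\alpha)-L_N(h)|\le2\sup|h|$, we conclude that $\mu(h\circ T_\alpha)=\mu(h)$.

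\head{Conclusion.}
Being $H$-invariant, $\mu$ is the lift of a nonzero finite measure $\bar\mu$ on $\T\times\R^d/H$. The measure $\bar\mu$ is $\bar T_\alpha$-invariant, and it is supported on the closure of the forward orbit of $(x,0)$. Under the hypothesis of the theorem, $\mu$ is therefore a positive multiple of $m$.

This holds for every limit $\mu$. So $L_N(h_1)/L_N(h_2)\to m(h_1)/m(h_2)$ whenever $m(h_2)\ne0$. For the same reason, if $m(h)>0$ then $L_N(h)/\ell_N$ is eventually bounded above and below by positive constants. The last assertion of the theorem now follows from \eqref{eq:ell}.
\qed

\end{document}
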